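# Survivors in weakly dissipative chaotic scattering: limit measures and sharp decay laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long-living trajectories are distributed in a chaotic scattering system with weak drag $\gamma$. We assume that the conservative system has an analytic hyperbolic saddle whose periods and actions are non-resonant, and we prove a local limit theorem for time, energy and position at times of order $1/\gamma$. The survivors converge to the conditionally invariant measure of the conservative system at one energy $E_*$, which proves a conjecture of Burton, Dullin and Altmann in this setting. However, $E_*$ is not the averaged energy, because escape selects among different histories of energy loss. The survival probability is asymptotic to an explicit prefactor times $\exp[-\int\kappa(E_*)\,dt]$, where $\kappa$ is the conservative escape rate. The stronger conjecture, that the sub-ensemble at each energy relaxes to the conditionally invariant measure of that energy, is false: we identify its limit, which is in general singular with respect to that measure. All hypotheses are verified for three discs in a weak uniform field.

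## I. INTRODUCTION

In hyperbolic chaotic scattering, trajectories leave the neighbourhood of a chaotic saddle at an exponential rate $\kappa$. Those that remain approach a conditionally invariant measure (c-measure) supported on the unstable manifold of the saddle [1–4]. Both the rate and the measure depend on the energy.

Dissipation changes this picture, since each trajectory drifts through a family of saddles [5,6]. The resulting dynamics is known as doubly transient chaos [7]. When the drift is imposed from outside, all trajectories see the same system at the same time, and escape can be described by instantaneous rates [8]. Under a drag force, each trajectory loses energy at its own pace.

Burton, Dullin and Altmann [9] addressed this second situation. Supported by simulations of the Hénon–Heiles system, they proposed that for weak drag:

1. the survivors at time $t$ follow the c-measure $\mu_c^{E(t)}$, with $E(t)$ given by an averaged decay law;
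2. more precisely, the sub-ensemble of survivors with any given energy $E$ converges to $\mu_c^E$;
3. the survival probability decays as $\exp[-\kappa(E(t))\,t]$.

The rigorous results closest to this problem are of two kinds. For fully coupled slow–fast systems without escape, Kifer proved large deviation principles [10], Bakhtin obtained sharp asymptotics for moderate deviations [11], and De Simoi and Liverani proved a local limit theorem for expanding fast motion [12]. For open systems, Atnip et al. recently established limit theorems conditioned on survival, for maps that are fixed or driven by an external random process [13]. To our knowledge, no existing result treats escape together with a slow variable driven by the trajectory itself. The combination matters because survival up to a time of order $1/\gamma$ is exponentially rare, so conditioning on it changes the slow motion at leading order.

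In this paper we settle the three proposals in the hyperbolic regime. The first holds once the energy law is corrected, and the other two fail. These conclusions follow from one theorem, which gives the joint distribution of time, energy and position with relative error tending to zero. It is a slowly varying counterpart of the Green function asymptotics known for random walks and Markov additive processes [14,15], and of renewal theorems in symbolic dynamics [16]. The proof uses the energy, which decreases monotonically, as a clock. The physical time then becomes an additive quantity accessible to Fourier analysis.

Section II introduces the hypotheses, a one-parameter family of measures containing the c-measure, and a model system. Section III adds dissipation, states the limit theorem and derives its consequences. Section IV discusses their scope. Appendices A and B contain the spectral theory and the proof of the limit theorem.

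## II. CONSERVATIVE SCATTERING

### A. Theory

#### 1. Setting

Consider $H=\frac12|p|^2+V(q)$ with $q\in\mathbb R^2$ and $V$ analytic, possibly with elastic reflections at analytic obstacles. Fix an energy interval $J=[E_-,E_0]$. Take an analytic Poincaré section, transversal to the flow, with coordinates $(z,E)$, where $z=(x,y)$. We describe the saddle as a horseshoe in cross form, as in Refs. [17,18].

**(H1)** The section contains finitely many disjoint compact rectangles $R_i=I_i\times I_i'$, with a primitive matrix of allowed transitions. For each allowed transition $b=(i\to j)$ and each $E\in J$, a strip of $R_i$ is carried into $R_j$ according to

$$x=X_b(\bar x,y,E),\qquad \bar y=Y_b(\bar x,y,E),\qquad (\bar x,y)\in I_j\times I_i'. \tag{1}$$

The functions $X_b,Y_b$ are analytic on a neighbourhood of their domain and take values in the interiors of $I_i$ and $I_j'$, respectively. Moreover $\partial_{\bar x}X_b\ne0$, and for some $\theta<1$,

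$$|\partial_{\bar x}X_b|+|\partial_yX_b|\le\theta,\qquad |\partial_{\bar x}Y_b|+|\partial_yY_b|\le\theta .$$

Points outside the strips count as escaped. We write $f(z)=\bar z$ for the map on the strips and $\tau(z)>0$ for the flight time. The scattering region is

$$\Omega=\{(z,r): z\text{ in a strip},\ 0\le r<\tau(z)\},$$

where $r$ is the time since the last crossing. The action accumulated during a flight is $a(z,r)=\int_0^r|p|^2dt$, and we put $a(z)=a(z,\tau(z))>0$.

A periodic orbit $o$ has a period $T_o$, an action $A_o=\oint p\cdot dq$ and an unstable multiplier $\Lambda_o$. We call $E$ *non-resonant* if $(\xi,\eta)=(0,0)$ is the only real pair with $\xi T_o+\eta A_o\in2\pi\mathbb Z$ for all $o$.

**(H2)** All but countably many $E\in J$ are non-resonant.

Three periodic orbits suffice to check this. Put $M_1=T_2A_3-T_3A_2$, and define $M_2,M_3$ cyclically. If $\xi T_i+\eta A_i=2\pi k_i$, then $\sum k_iM_i=0$. Rational independence of the $M_i$ therefore gives $k=0$, and then $\xi=\eta=0$. The $M_i$ are analytic in $E$, so (H2) holds unless a nontrivial integer combination of them vanishes identically.

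#### 2. Survival probability

We use the pressure

$$\mathcal P_E(\lambda,\beta)=\lim_{n\to\infty}\frac1n\ln\sum_{f^n(z)=z}\frac{e^{\lambda T_o+\beta A_o}}{|\Lambda_o|}, \tag{2}$$

where $o$ is the orbit of $z$ over $n$ steps. Define $\beta(E,\lambda)$ and $w(E,\lambda)$ by

$$\mathcal P_E\big(\lambda,\beta(E,\lambda)\big)=0,\qquad w=-1/\partial_\lambda\beta . \tag{3}$$

The escape rate per unit time is the usual root $\kappa(E)$ of $\mathcal P_E(\kappa,0)=0$ [1]. Thus $\beta(E,\kappa(E))=0$. In the same way, $\beta(E,0)$ is the escape rate per unit action.

#### 3. Conditionally-invariant measures

The following proposition is an application of standard thermodynamic formalism [19]. It is proved in Appendix A in the form that we need.

**Proposition 1.** Assume (H1).

(a) The function $\beta(E,\lambda)$ is well defined for all real $\lambda$. It is analytic, strictly decreasing and concave in $\lambda$, and $\kappa(E)>0$. At non-resonant energies, $\partial_\lambda^2\beta<0$.

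(b) With $\beta=\beta(E,\lambda)$, the transformation $m\mapsto f_*(e^{\lambda\tau+\beta a}m)$ has a fixed measure $m_{E,\lambda}$. The iterates of any positive analytic density converge to a multiple of it.

(c) The probability measures

$$\mu^{E,\lambda}(dz,dr)=Z(E,\lambda)^{-1}\,e^{\lambda r+\beta a(z,r)}\,m_{E,\lambda}(dz)\,dr \tag{4}$$

on $\Omega$, where $Z$ is the normalization, have the same support for all $\lambda$. For $\mu^{E,\lambda}$-almost every point, the time average of $|p|^2$ over the past is $w(E,\lambda)$. At a non-resonant energy, different values of $\lambda$ therefore give mutually singular measures.

For $\lambda=\kappa(E)$, part (b) is the equation for the c-measure of a true-time map [2], and the flow multiplies (4) by $e^{-\kappa t}$. Hence

$$\mu_c^E=\mu^{E,\kappa(E)} .$$

The number $w(E,\kappa(E))$ is the mean of $|p|^2$ in the natural measure of the saddle.

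### B. Model system

Place three equal discs at the vertices of an acute triangle, and let $V=\epsilon\,n\cdot q$ with $n$ a unit vector. Let $l_i$ be twice the gap between the discs on side $i$, and let $c_i$ be the midpoint of that side.

**Proposition 2.** Suppose the discs are small enough, $l_1/l_2$ is irrational and $J\subset(0,\infty)$. For all but countably many directions $n$ and all small $\epsilon>0$, (H1) and (H2) hold, and $\kappa'>0$ on $J$.

*Proof.* On each disc, take the arc whose normals lie between the directions to the other two centres, and parametrize it by angle. Assign a rectangle to each ordered pair of discs. Here $x$ is the collision point on the second disc, and $y$ is the point where the line of the incoming velocity meets the first. The transition matrix is primitive, because it has cycles of lengths two and three and is irreducible.

At $\epsilon=0$ we have $Y_b=X_b$, and $X_b$ is the point whose normal bisects the directions to $y$ and $\bar x$. As the radius tends to zero, $X_b$ tends in $C^1$ to the midpoint of the arc. No collision is grazing, since the triangle is acute, and so $\partial_{\bar x}X_b\ne0$. This gives (H1), which persists for small $\epsilon$. At $\epsilon=0$ we have $\kappa\propto\sqrt E$, so $\kappa'>0$ persists too.

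Now consider the three two-bounce orbits. Stationarity of the action and the relation $T_i=\partial_EA_i$ give

$$A_i=l_i\sqrt{2E}\Big(1-\frac{\epsilon\, n\cdot c_i}{2E}\Big)+O(\epsilon^2),\qquad T_i=\frac{l_i}{\sqrt{2E}}\Big(1+\frac{\epsilon\, n\cdot c_i}{2E}\Big)+O(\epsilon^2).$$

By scaling, $\sum k_iM_i$ is an analytic function of $\epsilon/E$ alone. With cyclic indices, its linear coefficient is

$$l_1l_2l_3\;n\cdot\sum_i\frac{k_i}{l_i}(c_{i+1}-c_{i+2}).$$

The vector sum vanishes only if all $k_i/l_i$ are equal, which for integers forces $k=0$. Excluding the countably many $n$ orthogonal to one of the nonzero sums gives (H2). ∎

## III. DISSIPATIVE SCATTERING

### A. Dissipation

We add linear drag,

$$\dot q=p,\qquad \dot p=-\nabla V-\gamma p,\qquad \dot H=-\gamma|p|^2 . \tag{5}$$

By the implicit function theorem, (1) persists for small $\gamma$ and is supplemented by

$$\bar E=E-\gamma a_b,\qquad \bar t=t+\tau_b .$$

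The functions $X_b,Y_b,a_b,\tau_b$ are analytic in $(\bar x,y,E,\gamma)$. At $\gamma=0$, $a_b$ is the action $a$.

Trajectories start at energy $E_0$, with a positive analytic probability density $\rho$ on the rectangles. Their successive crossings are $(z_n,E_n,t_n)$, and $\langle\cdot\rangle$ is the average over $\rho$. A *survivor* at time $t$ is a trajectory in flight between two such crossings, with energy at least $E_-$. Its position is recorded as $(z,r)$, and $P_\gamma(t)$ is the probability of being a survivor. The restriction on the energy has no effect while $\gamma t\max|p|^2<E_0-E_-$. At later times it confines the count to the range covered by our hypotheses.

We assume (H1) and (H2) from now on and use the slow time $s=\gamma t$. Define

$$B(E,\lambda)=\int_E^{E_0}\beta(e,\lambda)\,de,\qquad \hat s(E,\lambda)=-\partial_\lambda B=\int_E^{E_0}\frac{de}{w(e,\lambda)},\qquad \sigma^2=\partial_\lambda\hat s, \tag{6}$$

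$$S(E,s)=\sup_\lambda\,[B(E,\lambda)+\lambda s]. \tag{7}$$

By Proposition 1 and (H2), $\sigma^2>0$ for $E<E_0$. When $s=\hat s(E,\lambda)$, the supremum in (7) is attained at $\lambda$.

### B. Theory

#### 1. Probabilistic description

Our main result resolves time on the scale of one flight, and energy on the scale of the loss during one flight.

**Theorem 1.** Let $E\in(E_-,E_0)$ be non-resonant, let $\lambda\in\mathbb R$, and let $G$ be continuous with compact support. There is a constant $C(E,\lambda)>0$, given in Eq. (B8), for which the following statements hold as $\gamma\to0$.

(i) If $(E_\gamma,\lambda_\gamma)\to(E,\lambda)$ and $s_\gamma=\hat s(E_\gamma,\lambda_\gamma)$, then

$$\Big\langle\sum_nG\Big(z_n,\frac{E_n-E_\gamma}{\gamma},t_n-\frac{s_\gamma}{\gamma}\Big)\Big\rangle=\sqrt{\frac{\gamma}{2\pi\sigma^2}}\;e^{-S(E_\gamma,s_\gamma)/\gamma}\Big[C\!\int G(z,u,v)\,e^{\beta u-\lambda v}\,m_{E,\lambda}(dz)\,du\,dv+o(1)\Big], \tag{8}$$

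where $\beta,\sigma^2,C$ are evaluated at $(E,\lambda)$.

(ii) If time is not recorded, then

$$\Big\langle\sum_nG\Big(z_n,\frac{E_n-E}{\gamma}\Big)\Big\rangle=e^{-B(E,0)/\gamma}\Big[C(E,0)\!\int G(z,u)\,e^{\beta(E,0)u}\,m_{E,0}(dz)\,du+o(1)\Big]. \tag{9}$$

(iii) With any $E'\in J$ and $s\ge0$ in place of $E_\gamma$ and $s_\gamma$, the left side of (8) is $O(e^{-[B(E',\lambda')+\lambda's]/\gamma})$. This is uniform in $E'$, $s$ and bounded $\lambda'$.

The proof is in Appendix B. The parameter $\lambda$ is fixed by the age of the trajectories through $\hat s(E,\lambda)=s$. It depends on all the energies between $E$ and $E_0$, and it does not relax as $\gamma\to0$.

#### 2. Conditionally-invariant measure

Fix $s=\hat s(E,\lambda)$, with $E$ as in Theorem 1. Consider the survivors at time $s/\gamma$ whose energy lies in a cell $[E_\gamma,E_\gamma+c\gamma)$, where $E_\gamma\to E$ and $1\le c\le2$. Each has a unique last crossing. A continuous observable $\psi(z,r)$ is therefore summed over these survivors by taking

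$$G=\psi(z,-v)\,\mathbf 1\{(z,-v)\in\Omega\}\,\mathbf 1\{0\le u-a(z,-v)<c\}.$$

The exact indicators differ from these by an $o(1)$ displacement of their boundaries. Those boundaries have zero limit measure, because $m_{E,\lambda}$ has densities along unstable curves (Appendix A). Bounding above and below by continuous functions, we obtain from (8)

$$\langle\psi\,\mathbf 1_{\rm cell}\rangle=\sqrt{\frac{\gamma}{2\pi\sigma^2}}\,e^{-S(E_\gamma,s)/\gamma}\Big[CZ\,\mu^{E,\lambda}(\psi)\int_0^ce^{\beta u}du+o(1)\Big]. \tag{10}$$

Since the sequence of cells is arbitrary, the error is uniform over all cells in any neighbourhood shrinking to $E$. Splitting a window into cells proves the following result, in which

$$s_*(E)=\hat s(E,\kappa(E)). \tag{11}$$

**Theorem 2.** Let $E\in(E_-,E_0)$ be non-resonant and $s=\hat s(E,\lambda)$. Select the survivors at time $s/\gamma$ whose energy lies in an interval of length at least $\gamma$ that shrinks to $E$. Their distribution converges weakly to $\mu^{E,\lambda}$. This limit equals $\mu_c^E$ if $s=s_*(E)$, and is singular with respect to $\mu_c^E$ otherwise.

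For a given $s$, the analytic equation $s_*(E)=s$ has only finitely many solutions in $J$. Together with Proposition 2, this disproves the second proposal of Ref. [9].

For the whole ensemble, write $\kappa=\kappa(E)$, evaluate $w$ and $\sigma^2$ at $(E,\kappa)$, and put

$$\Delta(E)=1-w\kappa'\sigma^2,\qquad\text{so that}\qquad s_*'(E)=-\Delta/w .$$

**Theorem 3.** For every $s\in(0,s_*(E_-))$ outside a countable set, exactly one solution $E_*(s)$ of $s_*(E)=s$ minimizes $B(E,\kappa(E))+\kappa(E)s$, and $\Delta(E_*)>0$. The distribution of the survivors at time $s/\gamma$ converges weakly to $\mu_c^{E_*(s)}$. Their rescaled energy $(H-E_*)/\sqrt\gamma$ converges to a centred Gaussian of variance

$$\Sigma^2=w^2\sigma^2/\Delta .$$

Moreover,

$$\frac{dE_*}{ds}=-w-\kappa'\,\Sigma^2, \tag{12}$$

with all coefficients evaluated at $E_*$.

*Proof.* Choose $M>\max_J\kappa$, and let $S_M$ be defined by (7) with the restriction $|\lambda|\le M$. For $E<E_0$, strict concavity gives a unique maximizer $\lambda_M$, and

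$$\partial_ES_M=-\beta(E,\lambda_M).$$

This has the sign of $\lambda_M-\kappa(E)$, which by concavity is the sign of $s-s_*(E)$. The derivative is thus negative near $E_-$ and positive near $E_0$. All minima of $S_M(\cdot,s)$ are therefore interior solutions of $s_*(E)=s$. At any such solution, $S_M=S=B(E,\kappa)+\kappa s$.

The function $s_*$ has finitely many critical values. Between them, the solutions form finitely many analytic branches, and along each branch

$$\frac{d}{ds}\big[B(E,\kappa(E))+\kappa(E)s\big]=\kappa(E). \tag{13}$$

Two distinct solutions have different values of $\kappa$, because $\hat s(\cdot,\lambda)$ is strictly decreasing. Ties between branches are therefore isolated. We exclude the critical values, the ties and the images under $s_*$ of the resonant energies. This is a countable set.

Near $E_*$, the maximizer satisfies $\partial_E\lambda=1/(w\sigma^2)$. Differentiating $\beta(E,\kappa(E))=0$ gives $\partial_E\beta=\kappa'/w$ at $\lambda=\kappa$. Hence

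$$\partial_E^2S(E_*,s)=-\frac{\kappa'}{w}+\frac{1}{w^2\sigma^2}=\frac{\Delta}{w^2\sigma^2}. \tag{14}$$

This is nonzero, so it is positive at the minimum. It follows that $S_M(E,s)\ge S_*+c_0(E-E_*)^2$ on $J$, where $S_*=S(E_*,s)$ and $c_0>0$.

Divide $J$ into cells of width $\gamma$. By Theorem 1(iii), the cells farther than $\gamma^{1/3}$ from $E_*$ contribute $O(\gamma^{-1}e^{-S_*/\gamma-c_0\gamma^{-1/3}})$. To the others we apply (10), with $\lambda=\kappa(E_*)$ and $\beta=0$. The resulting Riemann sum is Gaussian, with variance $\gamma\Sigma^2$ by (14), and gives

$$\langle\psi\,\mathbf 1_{\rm survivor}\rangle=e^{-S_*/\gamma}\Big[\frac{CZw}{\sqrt\Delta}\,\mu_c^{E_*}(\psi)+o(1)\Big]. \tag{15}$$

This proves both limits. Finally, $dE_*/ds=-w/\Delta=-w-\kappa'\Sigma^2$. ∎

In physical time, (12) reads $dE_*/dt=-\gamma w-\kappa'\gamma\Sigma^2$. The first term is the drag averaged over the saddle. The second is the slope of the escape rate multiplied by the variance of the energy, as in Price's equation for natural selection [20]. Although the variance $\gamma\Sigma^2$ tends to zero, the two terms are of the same order.

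Ordinary averaging keeps only the first term. It gives an energy $\bar E(s)$ with $s=\int_{\bar E}^{E_0}de/w(e,\kappa(e))$. If $\kappa$ is strictly increasing, then $1/w(e,\kappa(E_*))<1/w(e,\kappa(e))$ for every non-resonant $e>E_*$. Integration gives

$$E_*(s)<\bar E(s). \tag{16}$$

The survivors are thus colder than averaging predicts, by an amount independent of $\gamma$.

#### 3. Survival probability

**Theorem 4.** For $s$ as in Theorem 3,

$$P_\gamma(s/\gamma)=\big(1+o(1)\big)\,\frac{CZw}{\sqrt\Delta}\,\exp\Big[-\frac1\gamma\int_0^s\kappa\big(E_*(s')\big)\,ds'\Big], \tag{17}$$

where the prefactor is evaluated at $(E_*(s),\kappa(E_*(s)))$.

*Proof.* Take $\psi=1$ in (15). The function $S_*(s)=\min_ES_M(E,s)$ is Lipschitz. It vanishes at $s=0$, since $B(E_0,\cdot)=0$ and $B(E,0)\ge0$. By (13), its derivative is $\kappa(E_*(s))$ outside a countable set. ∎

For small $s$, the integral in (17) is $\kappa s-\frac12\kappa'ws^2+O(s^3)$, with coefficients at $E_0$. The third proposal of Ref. [9] gives $\kappa s-\kappa'ws^2$ when the correct initial rate of energy loss is used, so it doubles the leading effect of dissipation. Integrating $\kappa$ along the averaged energy does not repair it. For strictly increasing $\kappa$, (16) shows that this underestimates $P_\gamma$ by a factor exponential in $1/\gamma$.

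We can also ask how many trajectories survive down to a given energy, however long this takes.

**Theorem 5.** Let $E\in(E_-,E_0)$ be non-resonant. The probability of reaching energy $E$ before escaping is

$$Q_\gamma(E)=\big(1+o(1)\big)\,CZ\,\mu^{E,0}(|p|^2)\,\exp\Big[-\frac1\gamma\int_E^{E_0}\beta(e,0)\,de\Big], \tag{18}$$

with $C,Z$ evaluated at $(E,0)$. The position at that moment converges in distribution to the normalization of $|p|^2\mu^{E,0}$, which is singular with respect to $\mu_c^E$.

*Proof.* The energy passes through $E$ during the flight for which $0\le u<a(z)$, at the time $r$ given by $a(z,r)=u$. Apply (9) to a continuous observable of $(z,r)$ on this set, treating the boundary as before, and substitute $du=|p|^2dr$. Singularity follows from Proposition 1(c), since $\kappa>0$. ∎

The exponent in (18) involves the escape rate per unit action, because the energy lost is $\gamma\int p\cdot dq$. Strict concavity gives $\beta(e,0)<\kappa(e)/w(e,\kappa(e))$ at non-resonant $e$. So exponentially more trajectories reach energy $E$ than the averaged estimate $\exp[-\gamma^{-1}\int(\kappa/w)\,de]$ suggests.

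## IV. DISCUSSION AND CONCLUSION

Weakly dissipative hyperbolic scattering is governed by one function of the conservative system, $\beta(E,\lambda)$, which is determined by periodic orbits. This function fixes the energy of the survivors, its fluctuations and the decay exponents. The c-measure describes the bulk of the survivors at a given time. It does not describe survivors selected at other energies, nor the full set of trajectories that pass through a given energy.

The numerical test in Ref. [9] compares supports of distributions, and Proposition 1(c) shows that supports cannot distinguish the measures $\mu^{E,\lambda}$. The past average of $|p|^2$ can. For the Hénon–Heiles potential, the virial identity $\overline{|p|^2}=\overline{q\cdot\nabla V}$ and energy conservation give

$$w=\tfrac65E-\tfrac15\,\overline{|q|^2},$$

where the bar denotes a time average along a bounded orbit.

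Equation (14) also shows that an energy with $\Delta<0$ can never be $E_*$. If such energies lie in the range traversed, the typical energy of the survivors must jump over them. We have not determined whether this happens in a specific potential.

Our results are asymptotic as $\gamma\to0$ at fixed $\gamma t$. We verified the hypotheses for the three-disc system, and they remain assumptions for the Hénon–Heiles system. Systems in which action and period are proportional, such as billiards without a field, are excluded by (H2). The non-hyperbolic range with KAM islands and the final capture near the escape threshold remain open.

## APPENDIX A: TRANSFER OPERATORS ON CURVES

### 1. Evolution of curves

We decompose the ensemble into curves carrying densities, as in the method of standard pairs [21]. Let $D_i$ be the complex $\delta$-neighbourhood of $I_i$, and let $x_i$ be the midpoint of $I_i$. A *shape* is a quadruple $\ell=(\mathsf y,\mathsf e,\mathsf t,\mathsf r)$ of holomorphic functions on $D_i$ such that $\mathsf e,\mathsf t,\mathsf r$ vanish at $x_i$ and, in the supremum norm,

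$$\sup\operatorname{dist}(\mathsf y,I_i')<\delta,\qquad\|\mathsf y'\|<1,\qquad\|\mathsf e'\|,\|\mathsf t'\|,\|\mathsf r'\|<K .$$

The shapes form a bounded convex open set $\mathcal S_i$ in a Banach space, normed by $\|\mathsf y\|$ plus the four derivative norms. Let $\mathcal S$ be the disjoint union of the $\mathcal S_i$. A shape is *real* if its functions are real on $I_i$ and $\mathsf y(I_i)\subset I_i'$.

A real shape, together with reference values $(E,t,W)$, represents a curve of crossings $(x,\mathsf y(x))$. These have energies $E+\gamma\mathsf e(x)$, times $t+\mathsf t(x)$ and mass $We^{\mathsf r(x)}dx$. The initial ensemble is the integral over $y\in I_i'$ of the curves

$$\ell_{i,y}=\big(y,\,0,\,0,\,\ln[\rho(\cdot,y)/\rho(x_i,y)]\big),\qquad (E,t,W)=(E_0,0,\rho(x_i,y)).$$

For a transition $b=(i\to j)$, define $g(\bar x)$ by

$$g=X_b(\bar x,\mathsf y(g),E+\gamma\mathsf e(g),\gamma).$$

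Evaluate $Y_b,a_b,\tau_b$ at the same arguments, and set

$$\bar{\mathsf y}=Y_b,\qquad\bar{\mathsf e}-A_b=\mathsf e\circ g-a_b,\qquad\bar{\mathsf t}+T_b=\mathsf t\circ g+\tau_b,\qquad\bar{\mathsf r}-L_b=\mathsf r\circ g+\ln(\pm g'). \tag{A1}$$

The sign makes $\pm g'$ positive for real data. The constants $A_b,T_b,L_b$ are fixed by requiring $\bar{\mathsf e},\bar{\mathsf t},\bar{\mathsf r}$ to vanish at $x_j$. The image of the curve under $b$ is then exactly the curve with shape $F_b=(\bar{\mathsf y},\bar{\mathsf e},\bar{\mathsf t},\bar{\mathsf r})$ and reference values $(E-\gamma A_b,\,t+T_b,\,We^{-L_b})$.

**Lemma A1.** Choose $\delta$ small and then $K$ large. For $(E,\gamma)$ in a small complex neighbourhood of $J\times\{0\}$, the maps $F_b,A_b,T_b,L_b$ are bounded and holomorphic in $(\ell,E,\gamma)$. All values of $F_b$ lie in one compact subset of $\mathcal S_j$. For real parameters, $F_b$ preserves real shapes.

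*Proof.* For small $\delta$, the derivative bounds of (H1) hold on complex $2\delta$-neighbourhoods with some $\theta_1<1$ in place of $\theta$. Choose $\delta<\delta_1<\min(2\delta,\delta/\theta_1)$, and let $\bar x$ lie within $\delta_1$ of $I_j$. If the neighbourhood of parameters is small enough, $X_b$ and $Y_b$ lie within $\theta_2\delta$ of $I_i$ and $I_j'$, respectively, for some $\theta_2\in(\theta_1,1)$.

The equation for $g$ is then a contraction on $D_i$, and its solution is holomorphic in all arguments. Its derivative is

$$g'=\frac{\partial_{\bar x}X_b}{1-\mathsf y'\,\partial_yX_b-\gamma\,\mathsf e'\,\partial_EX_b}.$$

For $|\gamma|K$ small this gives $c\le|g'|\le\theta_2$ with $c>0$, and also $|\bar{\mathsf y}'|\le\theta_2$.

On a neighbourhood of $I_j$ of width between $\delta$ and $\delta_1$, Cauchy's estimate bounds $g''$. There (A1) gives

$$|\bar{\mathsf e}'|,\ |\bar{\mathsf t}'|,\ |\bar{\mathsf r}'|\le\theta_2K+c',$$

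with $c'$ independent of $K$. Take $K$ large enough that this is less than $K$ and that the initial shapes belong to $\mathcal S$. Montel's theorem gives compactness, since the bounds hold on a domain larger than $D_j$. Reality is preserved because $X_b,Y_b$ take real values in the interiors of their intervals. ∎

### 2. Spectrum

Let $\mathcal B$ be the Banach space of bounded holomorphic functions on $\mathcal S$, and define

$$(\mathcal L\varphi)(\ell)=\sum_be^{-L_b+\lambda T_b+\beta A_b}\,\varphi(F_b). \tag{A2}$$

This operator is holomorphic in $(E,\lambda,\beta,\gamma)$. It is compact by Lemma A1, Cauchy's estimates and the Arzelà–Ascoli theorem. We set $\gamma=0$ in $\mathcal L$, also after taking the derivative $\partial_\gamma\mathcal L$.

**Lemma A2.** Let $E,\lambda,\beta$ be real.

(a) The number $e^{\mathcal P_E(\lambda,\beta)}$ is a simple eigenvalue of $\mathcal L$, and the rest of the spectrum lies in a smaller disc. The spectral projection is $\varphi\mapsto\nu(\varphi)h$. Here $\nu$ is a probability measure on real shapes, and $h$ is bounded below on real shapes by a positive constant.

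(b) Replacing $(\lambda,\beta)$ by $(\lambda+i\xi,\beta+i\eta)$ does not increase the spectral radius. If $\beta=\beta(E,\lambda)$, $E$ is non-resonant and $(\xi,\eta)\ne0$, then $1$ is not in the spectrum.

*Proof.* We use the Earle–Hamilton estimate [22]: a holomorphic map from one bounded convex domain into a set at positive distance from the boundary of another contracts their Carathéodory metrics by a fixed factor. It follows that $n$ consecutive maps $F_b$ have an image of diameter $O(\vartheta^n)$, with $\vartheta<1$.

Each infinite past itinerary $\omega$ therefore determines a real shape $\pi(\omega)$, and $\pi$ is Hölder continuous. The graph of this shape is the unstable curve with past $\omega$. Composition with $\pi$ turns (A2) into a Ruelle operator $\mathsf L$ on a mixing one-sided shift, with Hölder potential $-L+\lambda T+\beta A$. Summing (A1) around a periodic orbit shows that the periodic sums of $L,T,A$ are $\ln|\Lambda_o|,T_o,A_o$. The pressure of this potential is thus (2).

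By the Ruelle–Perron–Frobenius theorem [19], $e^{\mathcal P}$ is a simple eigenvalue of $\mathsf L$, with a positive eigenfunction and a fully supported eigenmeasure. The remaining spectrum lies in a smaller disc.

The contraction implies that the weight of an itinerary changes by a bounded factor when its starting shape is changed. Hence $\|\mathcal L^n\|=O(e^{n\mathcal P})$, also with imaginary parts $\xi,\eta$ added. On real shapes with real parameters, $\mathcal L^n1$ is comparable to $e^{n\mathcal P}$. If $\varphi\circ\pi=0$, then $\|\mathcal L^n\varphi\|=O(\vartheta^ne^{n\mathcal P})$.

Consequently, generalized eigenspaces of $\mathcal L$ for eigenvalues of modulus above $\vartheta e^{\mathcal P}$ embed in those of $\mathsf L$. As $\mathcal L$ is compact, (a) follows. The measure $\nu$ is the image under $\pi$ of the eigenmeasure, and $h=\lim e^{-n\mathcal P}\mathcal L^n1$.

For the last claim in (b), an eigenvalue $1$ would give a nonzero eigenfunction $\phi$ on the shift. It satisfies $|\phi|\le\mathsf L|\phi|$, where $\mathsf L$ has the real parameters. Integrating against the eigenmeasure forces equality. Thus $|\phi|$ is a positive multiple of $h\circ\pi$, and all terms of the eigenvalue equation have the same phase. Multiplying phases around a periodic orbit gives $\xi T_o+\eta A_o\in2\pi\mathbb Z$, a contradiction. ∎

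### 3. Proof of Proposition 1

The derivatives $\partial_\lambda\mathcal P=\bar T$ and $\partial_\beta\mathcal P=\bar A$ are averages in the ergodic Gibbs measure $h\nu$ [19]. By (A1), sums of $T$ and $A$ along an itinerary differ from the corresponding sums of $\tau$ and $a$ by bounded amounts. Thus $\bar T\ge\min\tau$ and $\bar A\ge\min a$. This gives the existence, analyticity and monotonicity of $\beta(E,\lambda)$, and $w=\bar A/\bar T$.

Differentiating (3) twice shows that $-\bar A\,\partial_\lambda^2\beta$ is the asymptotic variance of $T-A/w$. It vanishes only if $T_o=A_o/w$ for all $o$ [19], in which case $E$ is resonant. The strips are disjoint and avoid the ends of $I_i$, so every curve loses a fixed fraction of its mass in one step. Hence $\mathcal P_E(0,0)<0$ and $\kappa>0$. This proves (a).

Now take $\beta=\beta(E,\lambda)$. Let $m_\ell$ be the measure $e^{\mathsf r-\beta\mathsf e+\lambda\mathsf t}dx$ on the graph of $\mathsf y$, and put

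$$m_{E,\lambda}=\int m_\ell\,\nu(d\ell). \tag{A3}$$

By (A1),

$$f_*(e^{\lambda\tau+\beta a}m_\ell)=\sum_be^{-L_b+\lambda T_b+\beta A_b}m_{F_b}.$$

Applying Lemma A2(a) to the function $\ell\mapsto m_\ell(\psi)$, for polynomial $\psi$, proves (b).

The support of (A3) is the union of all the unstable curves, whatever the value of $\lambda$. A point on the curve $\pi(\omega)$ has past itinerary $\omega$. By the ergodic theorem, the ratio of its past action to its past time tends to $\bar A/\bar T=w$ for almost every $\omega$. At a non-resonant energy, $w$ is strictly monotone in $\lambda$, which proves (c). ∎

## APPENDIX B: PROOF OF THEOREM 1

In this appendix $\lambda$ stands for $\lambda_\gamma$, and $\zeta=\lambda+i\xi$. The reference energy of a curve is $E'$, and $u=(E'-E_\gamma)/\gamma$.

We discard curves with $E'<E_\flat$, where $E_\flat$ is fixed slightly below $E_-$. True energies decrease and lie within $O(\gamma)$ of reference energies, so this loses no relevant crossing. Define

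$$(\mathcal K_\zeta U)(\ell,E')=\sum_be^{-L_b+\zeta T_b+[B(E'-\gamma A_b,\lambda)-B(E',\lambda)]/\gamma}\;U(F_b,E'-\gamma A_b), \tag{B1}$$

with discarded terms omitted and with $L_b,T_b,A_b,F_b$ taken at the actual value of $\gamma$. For an initial curve of unit weight, $\sum_n\mathcal K_\zeta^nU$ is the sum of $We^{\zeta t+B(E',\lambda)/\gamma}U(\ell,E')$ over that curve and all its descendants. All estimates below are on such curves, whose shapes lie in a fixed compact set of real shapes.

### 1. A slowly varying eigenfunction

We begin with a WKB construction, in the spirit of Ref. [11]. For small $\xi$, analytic perturbation theory continues $\beta,h,\nu$ and $\bar A=\nu(\partial_\beta\mathcal L\,h)$ to the parameter $\zeta$. We keep the normalization $\nu(1)=\nu(h)=1$.

Consider the sum (B1) without the cutoff and with $B(\cdot,\zeta)$ in place of $B(\cdot,\lambda)$. On functions holomorphic in $(\ell,E')$, Taylor's formula expresses it as $\mathcal L+\gamma\mathcal D+O(\gamma^2)$, where

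$$\mathcal D=\partial_\gamma\mathcal L-\tfrac12(\partial_E\beta)\,\partial_\beta^2\mathcal L-(\partial_\beta\mathcal L)\,\partial_E$$

and everything is evaluated at $(E',\zeta,\beta(E',\zeta))$. Set

$$\Gamma=\nu(\mathcal Dh)/\bar A .$$

Since $\mathcal Dh-\Gamma\,\partial_\beta\mathcal L\,h$ is annihilated by $\nu$, the equation $(1-\mathcal L)h^1=\mathcal Dh-\Gamma\,\partial_\beta\mathcal L\,h$ has a unique solution with $\nu(h^1)=0$. The function

$$\Phi_\zeta(\ell,E')=\exp\Big(\int_{E_\gamma}^{E'}\Gamma\,de\Big)\,(h+\gamma h^1) \tag{B2}$$

is then reproduced by this modified sum up to an error $O(\gamma^2)$.

### 2. A bound on sums over curves

Suppose that $|U|\le\omega_j$ whenever $j\le u<j+1$. We claim that, uniformly in $\xi$,

$$\Big|\sum_n\mathcal K_\zeta^nU\Big|\le{\rm const}\sum_j\omega_j . \tag{B3}$$

Taking absolute values reduces the claim to $\xi=0$. Then $\Phi_\lambda$ is real and lies between two positive constants, and $\mathcal K_\lambda\Phi_\lambda\le(1+c\gamma^2)\Phi_\lambda$. The terms of $\mathcal K_\lambda\Phi_\lambda$, divided by $(1+c\gamma^2)\Phi_\lambda$, are the transition probabilities of a Markov chain with killing.

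Along any path of this chain, $n$ steps lower $u$ by at least $n\min a_b-O(1)$. A path therefore has $O(1/\gamma)$ steps, and it visits each unit interval of $u$ a bounded number of times. Since $(1+c\gamma^2)^{O(1/\gamma)}$ is bounded, (B3) follows.

This argument is uniform in $E_\gamma\in J$ and in bounded $\lambda$, and it does not use non-resonance. Taking $U$ to be the indicator of a bounded interval of $u$ proves Theorem 1(iii).

### 3. The solution near the observed energy

Let $\varphi\in\mathcal B$, and let $\chi$ be a function whose Fourier transform $\hat\chi(\eta)=\int\chi(u)e^{i\eta u}du$ is smooth with compact support. We compute $\sum_n\mathcal K_\zeta^n(\varphi\chi)$ for $\xi$ in a compact set.

Let $\mathcal K^0$ be obtained from (B1) by setting $E'=E_\gamma$ and $\gamma=0$ in the coefficients and in $F_b$, keeping the shift $u\mapsto u-A_b$, and removing the cutoff. After Fourier transformation in $u$, it acts as

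$$\mathcal L_\eta:=\mathcal L_{E_\gamma,\,\zeta,\,\beta(E_\gamma,\lambda)+i\eta}.$$

The coefficients of $\mathcal K_\zeta$ and $\mathcal K^0$ differ by $O(\gamma(1+|u|))$, and the cutoff acts only where $|u|$ is of order $1/\gamma$. For any $\mathcal B$-valued Schwartz function $\Psi(u)$ we therefore have

$$(\mathcal K_\zeta-\mathcal K^0)\Psi=O\big(\gamma/(1+u^2)\big). \tag{B4}$$

By Lemma A2(b) and continuity, $1-\mathcal L_\eta$ is invertible for small $\gamma$, uniformly on compact sets of $(\xi,\eta)$ that avoid the origin. Fix a small $\xi_0>0$.

*Case $|\xi|>\xi_0$.* The function $\Psi$ with $\hat\Psi=\hat\chi\,(1-\mathcal L_\eta)^{-1}\varphi$ is a Schwartz function, and it solves $(1-\mathcal K^0)\Psi=\varphi\chi$. By (B3) and (B4), $\sum_n\mathcal K_\zeta^n(\varphi\chi)=\Psi+O(\gamma)$. At $E'=E_0$, where $u$ is of order $1/\gamma$, this is $O(\gamma)$.

*Case $|\xi|\le\xi_0$.* The resolvent now has a pole, which we remove using (B2). Put

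$$d(E')=\beta(E',\zeta)-\beta(E',\lambda),\qquad D(u_1,u_2)=\int_{u_1}^{u_2}d(E_\gamma+\gamma u)\,du .$$

The operator with parameters $(\zeta,\beta(E',\zeta))$ has eigenvalue $1$. By Lemma A2(b), the pressure at the real parts is nonnegative, and so $\operatorname{Re}d\ge0$. Hence

$$N(u)=\int_{(E_\flat-E_\gamma)/\gamma}^{u}\chi(u')\,e^{-D(u',u)}\,du'$$

is bounded by $\int|\chi|$. It decays faster than any power of $\gamma$ near the cutoff, and it satisfies

$$N(u-A)=e^{D(u-A,u)}N(u)-\int_0^Ae^{D(u-A,u-r)}\chi(u-r)\,dr .$$

Insert this identity in $\mathcal K_\zeta(N\Phi_\zeta)$. The factor $e^{D(u-A,u)}$ converts $B(\cdot,\lambda)$ into $B(\cdot,\zeta)$, so the first term gives $N\Phi_\zeta+O(\gamma^2)$ by (B2). In the second term we freeze the coefficients, as in (B4). The result is

$$(1-\mathcal K_\zeta)(N\Phi_\zeta)=\Xi+O\big(\gamma^2+\gamma/(1+u^2)\big), \tag{B5}$$

where

$$\Xi=\sum_be^{-L_b+\zeta T_b+\beta(E_\gamma,\lambda)A_b}\,h(F_b)\int_0^{A_b}e^{d(A_b-r)}\chi(u-r)\,dr .$$

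Here and below, $d,h,\nu,\bar A$ are taken at $(E_\gamma,\zeta)$. The eigenvalue equation for $h$ gives

$$\hat\Xi=\hat\chi\,\frac{(\mathcal L_\eta-1)h}{i\eta-d}.$$

Near $i\eta=d$, the leading eigenvalue of $\mathcal L_\eta$ is $1+\bar A(i\eta-d)+O((i\eta-d)^2)$. With $\alpha=\nu(\varphi)/\bar A$, the poles therefore cancel in

$$\hat\Psi=\hat\chi\Big[(1-\mathcal L_\eta)^{-1}\varphi+\frac{\alpha\,h}{i\eta-d}\Big].$$

Thus $\Psi$ is a Schwartz function, uniformly in the parameters, and $(1-\mathcal K^0)\Psi=\varphi\chi-\alpha\Xi$. Combining this with (B4) and (B5) gives

$$(1-\mathcal K_\zeta)(\alpha N\Phi_\zeta+\Psi)=\varphi\chi+O\big(\gamma^2+\gamma/(1+u^2)\big).$$

There are $O(1/\gamma)$ unit intervals of $u$, so by (B3) the errors sum to $O(\gamma)$. At an initial curve $\ell$ we obtain

$$\sum_n\mathcal K_\zeta^n(\varphi\chi)=\alpha\,\Phi_\zeta(\ell,E_0)\int\chi(u')\,e^{-[B(E_\gamma+\gamma u',\zeta)-B(E_\gamma+\gamma u',\lambda)]/\gamma}\,du'+O(\gamma), \tag{B6}$$

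where the integral runs over $E_\flat\le E_\gamma+\gamma u'\le E_0$.

### 4. Fourier inversion

Let $\chi_1$ be a second function of the same class as $\chi$. Write $\chi_1(t-s_\gamma/\gamma)$ as a Fourier integral of $e^{i\xi(t-s_\gamma/\gamma)}$. The errors in (B6) and the range $|\xi|>\xi_0$ contribute $O(\gamma)$. So do the values of $u'$ with $|\gamma u'|$ larger than a small constant, because $\chi$ decays rapidly.

For the remaining values, (6) gives

$$B(E_\gamma+\gamma u',\zeta)-B(E_\gamma+\gamma u',\lambda)+i\xi s_\gamma=\tfrac12\sigma^2\xi^2+i\xi\,O(\gamma u')+O(|\xi|^3).$$

The $O(\gamma u')$ term is real, and $\sigma^2$ is evaluated at $(E_\gamma+\gamma u',\lambda)$. For small $\xi_0$, the real part of the right side is at least a positive multiple of $\xi^2$. We substitute $\xi=\sqrt\gamma\,\xi'$ and use dominated convergence.

To state the outcome, let $\Pi_\gamma$ be the measure that gives mass $We^{\lambda t+B(E',\lambda)/\gamma}$ to the point $(\ell,u,v)$ of each curve, where $v=t-s_\gamma/\gamma$, integrated over the initial curves. Then

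$$\sqrt{2\pi\sigma^2/\gamma}\;\Pi_\gamma(\varphi\chi\chi_1)\longrightarrow C\,\nu(\varphi)\int\chi\int\chi_1, \tag{B7}$$

with

$$C(E,\lambda)=\frac{1}{\bar A(E,\lambda)}\exp\Big(\int_E^{E_0}\Gamma(e,\lambda)\,de\Big)\sum_i\int_{I_i'}\rho(x_i,y)\,h_{E_0,\lambda}(\ell_{i,y})\,dy>0. \tag{B8}$$

We next extend (B7) to continuous test functions. By the Stone–Weierstrass theorem, $\mathcal B$ is dense in the continuous functions on our compact set of real shapes. Our class contains a strictly positive function $\chi_0$, for example $|\chi|^2*|\chi|^2$ with $\chi\ne0$, and the class is closed under multiplication by $e^{iku}$. Apply Lévy's continuity theorem to the finite measures $\chi_0(u)\chi_0(v)\Pi_\gamma$, rescaled as in (B7). This shows that the rescaled $\Pi_\gamma$ converges to $C\,\nu\otimes du\,dv$ on all continuous functions of compact support.

On bounded sets of $(u,v)$,

$$\lambda t+B(E',\lambda)/\gamma=S(E_\gamma,s_\gamma)/\gamma+\lambda v-\beta u+o(1).$$

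We remove this weight and test against

$$\int_{I_i}G\big((x,\mathsf y(x)),\,u+\mathsf e(x),\,v+\mathsf t(x)\big)\,e^{\mathsf r(x)}\,dx ,$$

which sums $G$ over the crossings on one curve. Shifting $u$ and $v$ in the limit produces the measure (A3), and (8) follows.

For (9), take $E_\gamma=E$ and $\lambda=\xi=0$ in (B6). The integral there tends to $\int\chi$. The same extension and change of variables, now without $v$, complete the proof. ∎
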